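# Gromov–Witten varieties with divisor conditions: the Buch–Mihalcea conjecture and its exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buch and Mihalcea conjectured that, for flag varieties of type A, the evaluation map on the Gromov–Witten variety of a Schubert variety and a Schubert divisor is cohomologically trivial. Xu proved this for incidence varieties. We prove the conjecture and show that the general fibres are unirational. More generally, for every Schubert divisor in every Lie type, we determine exactly the finite set of intersection numbers of the curve with the divisor for which these statements can fail. This answers a question of Lenart, Naito, Sagaki and Xu. We also prove a quantum K-theoretic divisor axiom with arbitrarily many divisor insertions, under an explicit degree bound.

## 1. Introduction

Let $G$ be a simple, simply connected complex group, with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. We write $\alpha_j,\varpi_j,\varpi_j^\vee$ for the simple roots, fundamental weights and fundamental coweights, in Bourbaki's numbering. The coroot lattice is $Q^\vee$, the highest root is $\theta$, and $\rho=\sum_j\varpi_j$. In simply laced types all roots count as long.

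Let $X=G/P$, with $B$-stable Schubert varieties $X_u$ and $B^-$-stable Schubert varieties $X^v$. Call $i$ a *node of $X$* if $\alpha_i$ is not a root of the Levi subgroup of $P$. For such $i$, let $D_i=X^{s_i}$ be the Schubert divisor and $L_i=\mathcal O(D_i)$. For an effective degree $d\in H_2(X,\mathbb Z)$, put $d_i=\int_d[D_i]$. The Gromov–Witten variety of subvarieties $\Omega_1,\dots,\Omega_r\subseteq X$ is
$$M_d(\Omega_1,\dots,\Omega_r)=\bigcap_k \mathrm{ev}_k^{-1}(\Omega_k)\subseteq \overline M_{0,\max(r,3)}(X,d).$$
We study the map
$$\mathrm{ev}_3:M_d(X_u,D_i)\longrightarrow \Gamma_d(X_u,D_i):=\mathrm{ev}_3\big(M_d(X_u,D_i)\big).\tag{1}$$
A morphism $\phi$ is *cohomologically trivial* if $R\phi_*\mathcal O=\mathcal O$. Buch and Mihalcea conjectured that (1) is cohomologically trivial in type A (see the introduction of [Xu]).

### Previous results

The general fibre of (1) is known to be rationally connected, and hence (1) is known to be cohomologically trivial, for:

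* cominuscule varieties [BCMP2];
* the incidence varieties $\mathrm{Fl}(1,n-1;n)$, by [Xu] and independently [Ro];
* the symplectic Grassmannians $\mathrm{IG}(2,2n)$ [BPX].

Lenart, Naito, Sagaki and Xu [LNSX] proved the numerical consequence, a three-point divisor axiom for K-theoretic Gromov–Witten invariants, whenever $\langle\varpi_i,\theta^\vee\rangle=1$ or $d_i=0$. For the other nodes they found a correction term, which can be nonzero. That term was studied further in [KS] and [Ta], and [NS] treats other line bundle insertions. These works compute Euler characteristics combinatorially. Question 1.2 of [LNSX] asks whether the general fibre of (1) is rationally connected whenever $\langle\varpi_i,\theta^\vee\rangle=1$ or $d_i=0$.

### New results

For $\alpha_i$ long, define
$$\mathrm{Ex}(i)=\{\langle\varpi_i,d\rangle : d\in Q^\vee,\ \varpi_i^\vee-d\text{ dominant}\}\cap\mathbb Z_{>0}.$$
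For $\alpha_i$ short, put $\mathrm{Ex}(i)=\varnothing$, except that $\mathrm{Ex}(3)=\{2\}$ in type $F_4$.

**Theorem A.** *Fix $G$, a node $i$ and an integer $\kappa\ge0$. Consider all maps (1) with nonempty source, where $X=G/P$ has $i$ as a node, $u$ is arbitrary and $d_i=\kappa$. The following are equivalent.*

1. *$\kappa\notin\mathrm{Ex}(i)$.*
2. *Each of these maps has unirational general fibre.*
3. *Each of these maps has rationally connected general fibre.*
4. *Each of these maps is cohomologically trivial.*

The sets $\mathrm{Ex}(i)$ can be read off from the inverse Cartan matrix $c_{ij}=\langle\varpi_i,\varpi_j^\vee\rangle$, whose entries are positive. For $\alpha_i$ long, $\mathrm{Ex}(i)$ consists of the positive numbers $c_{ii}-\sum_jn_jc_{ij}$ with $n_j\in\mathbb Z_{\ge0}$ and $\sum_j n_j\varpi_j^\vee\equiv\varpi_i^\vee \pmod{Q^\vee}$. The nonempty sets are the following.

| Type and node | $\mathrm{Ex}(i)$ |
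|---|---|
| $B_n$, $2\le i\le n-1$; $D_n$, $2\le i\le n-2$ | $2,4,\dots,2\lfloor i/2\rfloor$ |
| $E_6$: 2, 3, 5; $E_7$: 1, 2; $E_8$: 8; $F_4$: 1, 3; $G_2$: 2 | $2$ |
| $E_7$: 6; $E_8$: 1 | $2,4$ |
| $E_7$: 5 | $2,3,5$ |
| $E_6$: 4; $E_7$: 3; $E_8$: 7; $F_4$: 2 | $2,3,6$ |
| $E_8$: 2 | $2,3,5,8$ |
| $E_7$: 4; $E_8$: 6 | $2,3,4,6,8,12$ |
| $E_8$: 3 | $2,3,4,6,7,10,14$ |
| $E_8$: 5 | $2,3,4,5,7,8,10,12,15,20$ |
| $E_8$: 4 | $2,3,4,5,6,8,9,10,12,14,15,18,20,24,30$ |

In particular, $\mathrm{Ex}(i)$ is empty exactly when $\langle\varpi_i,\theta^\vee\rangle=1$.

**Corollary.** *The Buch–Mihalcea conjecture holds for all flag varieties of type A, and the same statement holds in type C. Question 1.2 of [LNSX] has an affirmative answer.*

The positive part of Theorem A follows from a result with two arbitrary Schubert conditions and any number of divisors. Write $\langle\gamma_1,\dots,\gamma_r\rangle_d=\chi_T\big(\overline M_{0,r}(X,d),\prod_k\mathrm{ev}_k^*\gamma_k\big)$ for the equivariant K-theoretic invariants.

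**Theorem B.** *Let $i_1,\dots,i_m$ be nodes of $X$, with $m\geq1$ and repetitions allowed. Assume one of the following:*

* *(a) $m=1$, $d_{i_1}>0$ and $d_{i_1}\notin\mathrm{Ex}(i_1)$;*
* *(b) $d_{i_k}>\langle\varpi_{i_k},\varpi^\vee_{i_1}+\dots+\varpi^\vee_{i_k}\rangle$ for $k=1,\dots,m$.*

*If $M_d(X_u,X^v)\ne\varnothing$, then $M_d(X_u,X^v,g_1D_{i_1},\dots,g_mD_{i_m})$ is unirational for general $(g_k)\in G^m$. Moreover, for all $\sigma,\tau\in K_T(X)$,*
$$\big\langle\sigma,\tau,[\mathcal O_{D_{i_1}}],\dots,[\mathcal O_{D_{i_m}}]\big\rangle_d=\langle\sigma,\tau\rangle_d.\tag{2}$$

No condition is imposed on $d$ at the other nodes.

The strict inequality in (b) is needed. For $X=\mathbb P^1$ it reads $m<2d$. Take $d=2$ and $m=4$, with $X_u$ and $X^v$ points. The Gromov–Witten variety generically parametrizes double covers $y^2=q(x)$, with $\deg q\le2$, together with a point above each of six given points $x_k$. It is birational to $\{[y_k]\in\mathbb P^5: y_k^2=q(x_k)\text{ for some }q\}$. This is a smooth intersection of three quadrics, hence a K3 surface.

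Theorem A classifies the values of $d_i$. For $d_i\in\mathrm{Ex}(i)$ we exhibit a failure on $G/B$, but we do not classify the individual triples $(X,u,d)$.

### Method

Using the $\mathbb P^1$-fibrations of $G/B$, we reduce to the case where $\langle\alpha_j,d\rangle\le0$ for all $j\ne i$. For $\alpha_i$ long there are then two possibilities. If $\langle\alpha_i,d\rangle\ge2$, the divisor condition can be solved linearly. Otherwise $\varpi_i^\vee-d$ is dominant, and a canonical class computation produces a counterexample. Short roots need one further construction.

Comparing Gromov–Witten varieties along projections is also the approach of [Xu] and [Ro]. The computation in Section 6 is modelled on the discrepancy formula of Braverman and Finkelberg for simply laced zastava spaces [BF, §5]. We prove the version we need in all types.

## 2. Preliminaries

Unirational and rationally connected varieties are by definition nonempty and irreducible. We use the basic properties of stable maps from [FP] and the following three results.

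**(F1) Transversality** [Kl]. Let $\phi:V\to X^r$ be a morphism from an irreducible variety, and let $\Omega\subseteq X^r$ be closed and irreducible. For general $g\in G^r$, the scheme $\phi^{-1}(g\Omega)$ is empty or reduced of pure codimension $\operatorname{codim}\Omega$. Consequently, given dense open subsets $V^\circ\subseteq V$ and $\Omega^\circ\subseteq\Omega$, the set $V^\circ\cap\phi^{-1}(g\Omega^\circ)$ is dense in $\phi^{-1}(g\Omega)$ for general $g$. Recall also that a general pair of translates of $X_u$ and $X^v$ is a simultaneous translate of the pair $(X_u,X^v)$.

**(F2)** [BCMP1, §3]. Gromov–Witten varieties of Schubert varieties in general position have rational singularities. The variety $\mathrm{ev}_1^{-1}(X_u)\cap\mathrm{ev}_2^{-1}(X^v)\subseteq\overline M_{0,r}(X,d)$ is empty or unirational.

**(F3)** [Ko, Theorem 7.1]; see also [BM, Theorem 3.1]. A surjective morphism of irreducible projective varieties with rational singularities is cohomologically trivial if its general fibre is rationally connected. In particular, a rationally connected projective variety with rational singularities has $H^*(\mathcal O)=\mathbb C$.

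A *datum* is a tuple $\delta=(X,X_u,X^v,d)$ for which
$$R_\delta=\{f:\mathbb P^1\to X\text{ of degree }d:\ f(0)\in X_u,\ f(\infty)\in X^v\}$$
is nonempty. By (F1) and (F2), $R_\delta$ is a dense open subset of $M_d(X_u,X^v)$, it is unirational, and
$$\dim R_\delta=\dim X+\textstyle\int_dc_1(T_X)-\operatorname{codim}X_u-\operatorname{codim}X^v.\tag{3}$$

Fix $i_1,\dots,i_m$. Let $Z$ be the variety of tuples $(\zeta_1,\dots,\zeta_m)$ of distinct points of $\mathbb C^*$ with $\zeta_1=1$. For $S\subseteq\{1,\dots,m\}$ and general $(g_k)$, put
$$Y^S_\delta=\{(f,\zeta)\in R_\delta\times Z:\ f(\zeta_k)\in g_kD_{i_k}\text{ for all }k\in S\}.$$
Whenever we use this notation, we assume that $i_k$ is a node of $X$ and $d_{i_k}>0$ for all $k\in S$. By (F1), $Y^S_\delta$ is dense and open in the corresponding Gromov–Witten variety in $\overline M_{0,m+2}(X,d)$.

The variety $Y^S_\delta$ is nonempty. Indeed, fix $f\in R_\delta$. For general $(g_k)$, the sets $f^{-1}(g_kD_{i_k})$, $k\in S$, are nonempty, finite, pairwise disjoint subsets of $\mathbb C^*$. Choose $\zeta_k$ in them, choose the remaining $\zeta_k$ generally, and rescale the coordinate so that $\zeta_1=1$.

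**Lemma 1.** *Suppose a projection of flag varieties induces a dominant morphism $R_{\delta'}\to R_\delta$. If $Y^S_{\delta'}$ is unirational, then so is $Y^S_\delta$.*

*Proof.* The image of $R_{\delta'}$ contains a dense open set $U\subseteq R_\delta$. The image of $Y^S_{\delta'}\to Y^S_\delta$ therefore contains $Y^S_\delta\cap(U\times Z)$, which is dense by (F1). ∎

On $G/B$ we identify $d$ with $\sum_jd_j\alpha_j^\vee\in Q^\vee$. For a weight $\lambda$, we write $L_\lambda$ for the line bundle of degree $\langle\lambda,d\rangle$ on curves of degree $d$. Thus $L_i=L_{\varpi_i}$.

## 3. Reduction along $\mathbb P^1$-fibrations

Let $\delta$ be a datum on $G/B$ and let $j$ be a node. Let $p:G/B\to G/P_j$ be the projection, where $P_j$ is the minimal parabolic subgroup attached to $\alpha_j$. Put
$$\bar\delta=(G/P_j,\ p(X_u),\ p(X^v),\ p_*d),\qquad a=\langle\alpha_j,d\rangle.$$

The variety $G/B$ is the bundle of lines in the rank two bundle $\mathcal E=(p_*L_j)^*$. Here $\mathcal O(1)=L_j$, and the relative tangent bundle is $L_{\alpha_j}$. Over the open cell of $p(X_u)$, the variety $X_u$ is either the whole preimage or a section of $p$. The same holds for $X^v$. Let $c\in\{0,1,2\}$ be the number of these two varieties that are sections.

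Suppose $h\in R_{\bar\delta}$ sends $0$ and $\infty$ into the two open cells. A lift of $h$ of degree $d$ is a nowhere vanishing section of $h^*\mathcal E(d_j)$, up to scalar. The lift lies in $R_\delta$ precisely when the section takes values in prescribed lines at $c$ of the points $0,\infty$. Let $W_h\subseteq H^0(\mathbb P^1,h^*\mathcal E(d_j))$ be the subspace defined by these linear conditions.

A nowhere vanishing $s\in W_h$ gives an exact sequence
$$0\to\mathcal O\xrightarrow{\,s\,}h^*\mathcal E(d_j)\to\mathcal O(a)\to0.$$
Since $H^1(\mathcal O)=0$, it identifies $W_h/\mathbb Cs$ with the sections of $\mathcal O(a)$ vanishing at those $c$ points:
$$W_h/\mathbb Cs\cong H^0(\mathbb P^1,\mathcal O(a-c)).\tag{4}$$

Let $\Pi\subseteq R_{\bar\delta}$ be the closure of the image of $R_\delta$. By (F1) and generic base change, there is a dense open $\Pi^\circ\subseteq\Pi$, contained in that image, over which the spaces $W_h$ are defined and form a vector bundle $\mathcal W$. The preimage $U\subseteq R_\delta$ of $\Pi^\circ$ is the open subset of $\mathbb P(\mathcal W)$ given by nowhere vanishing sections.

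**Lemma 2.** *If $a\ge1$, then $\Pi=R_{\bar\delta}$.*

*Proof.* Since $a-c\ge-1$, the fibres of $U\to\Pi^\circ$ have dimension $a+1-c$ by (4). By (3), this number equals $\dim R_\delta-\dim R_{\bar\delta}$. As $R_{\bar\delta}$ is irreducible, the claim follows. ∎

**Proposition 3.** *Let $\delta$ be a datum on $G/P$, and let $I=\{i_k:k\in S\}$. There is a datum $\delta'$ on $G/B$, of degree $d'$, such that*
$$d'_i=d_i\quad(i\in I),\qquad\langle\alpha_j,d'\rangle\le0\quad(j\notin I),$$
*and such that unirationality of $Y^S_{\delta'}$ implies that of $Y^S_\delta$.*

*Proof.* Every map $\mathbb P^1\to G/P$ lifts to $G/B$, because the projection is proper and Zariski locally trivial. The lifts have countably many possible degrees, and $R_\delta$ is irreducible. So some datum on $G/B$, whose Schubert varieties are the preimages of $X_u$ and $X^v$, dominates $R_\delta$. By Lemma 1 we may assume $X=G/B$.

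Suppose $\langle\alpha_j,d\rangle\ge1$ for some $j\notin I$, and use the notation above. The divisors $D_i$ with $i\in I$ are pulled back from $G/P_j$. By Lemma 2 and (F1), a dense open subset of $Y^S_\delta$ is open in a projective bundle over a dense open subset of $Y^S_{\bar\delta}$. Hence it suffices to show that $Y^S_{\bar\delta}$ is unirational.

Every ruled surface over $\mathbb P^1$ has a section of self-intersection at most $0$. Thus every $h\in R_{\bar\delta}$ has a lift whose degree $d'$ satisfies $\langle\alpha_j,d'\rangle\le0$. As before, for one such $d'$ the datum $(G/B,p^{-1}p(X_u),p^{-1}p(X^v),d')$ dominates $R_{\bar\delta}$. By Lemma 1 we may replace $\delta$ by this datum.

This replacement lowers $d_j$ and leaves the other coordinates of $d$ unchanged. The coordinates remain nonnegative, so the process terminates. ∎

For a node $i$, put $S_i=\{k\in S:i_k=i\}$.

**Proposition 4.** *Let $\delta$ be a datum on $G/B$ with $\langle\alpha_i,d\rangle>|S_i|$. If $Y_\delta^{S\setminus S_i}$ is unirational, then so is $Y^S_\delta$.*

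*Proof.* Use the construction above with $j=i$. The conditions indexed by $S\setminus S_i$ depend only on $h=p\circ f$ and $\zeta$. They define a subvariety $\bar Y\subseteq\Pi^\circ\times Z$. It is the image of $Y_\delta^{S\setminus S_i}\cap(U\times Z)$, so it is unirational.

For $k\in S_i$, the equation of $g_kD_i$ is a section of $p_*L_i=\mathcal E^*$. The condition $f(\zeta_k)\in g_kD_i$ is therefore given by a linear form $\ell_k$ on $W_h$.

Let $D'\subsetneq D_i$ be the closed subset formed by the fibres of $p$ contained in $D_i$. By (F1), the points $(f,\zeta)\in Y^S_\delta$ with $f\in U$ and $f(\zeta_k)\notin g_kD'$ for all $k\in S_i$ are dense in $Y^S_\delta$. At such a point, let $s\in W_h$ represent $f$. Then $\ell_k(s')=0$ if and only if $s'(\zeta_k)$ is proportional to $s(\zeta_k)$. Under (4), $\ell_k$ is thus a nonzero multiple of evaluation at $\zeta_k$. Since $a-c+1\ge|S_i|$, these forms are linearly independent.

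Over the open subset of $\bar Y$ where the $\ell_k$ are independent, they cut out a projective subbundle of $\mathbb P(\mathcal W)$. We have shown that a dense open subset of $Y^S_\delta$ is open in this subbundle. So $Y^S_\delta$ is unirational. ∎

**Unirationality in Theorem B(b).** We show by induction on $|S|$ that $Y^S_\delta$ is unirational for every datum satisfying the inequalities (b) for all $k\in S$. For $S=\varnothing$ the variety is $R_\delta\times Z$.

Let $S\ne\varnothing$, and put $\lambda=\sum_{k\in S}\varpi^\vee_{i_k}$. By Proposition 3 we may assume that $X=G/B$ and that $\langle\alpha_j,d\rangle\le0$ whenever $S_j=\varnothing$. For the largest $k\in S$, hypothesis (b) and the positivity of the $c_{ij}$ give $\langle\varpi_{i_k},\lambda-d\rangle<0$. Hence $\lambda-d$ is not dominant, so $\langle\alpha_i,d\rangle>|S_i|$ for some $i$. Necessarily $S_i\neq\varnothing$. Proposition 4 and the induction hypothesis finish the proof. ∎

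## 4. One divisor

We now prove unirationality in Theorem B(a). Write $i=i_1$, $R=R_\delta$ and
$$Y=\{f\in R:f(1)\in gD_i\},$$
with $g$ general.

Say that $R$ is *swept by lines* if there are a unirational variety $V$ and a dominant rational map $V\times\mathbb P^1\dashrightarrow R$, written $(y,t)\mapsto f_{y,t}$, such that the curve $t\mapsto f_{y,t}(1)$ has $L_i$-degree one for general $y$.

**Lemma 5.** *If $R$ is swept by lines, then $Y$ is unirational.*

*Proof.* After shrinking $V$, the formula $\phi(y,t)=f_{y,t}(1)$ defines a morphism $V\times\mathbb P^1\to X$ of $L_i$-degree one on each $\{y\}\times\mathbb P^1$.

The variety $\{(y,t,g):\phi(y,t)\in gD_i\}$ is irreducible, being a fibre bundle over $V\times\mathbb P^1$ with irreducible fibre. The condition $\phi(\{y\}\times\mathbb P^1)\subseteq gD_i$ defines a proper closed subset of it. By a dimension count, for general $g$ this subset contains no component of $\phi^{-1}(gD_i)$. Away from this subset, $\phi^{-1}(gD_i)$ is a relative divisor of degree one over an open subset of $V$. So $\phi^{-1}(gD_i)$ is birational to $V$. It dominates $Y$ by the argument of Lemma 1. ∎

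**Lemma 6.** *Let $X=G/B$. Suppose that $\beta$ is a long positive root with $\langle\varpi_i,\beta^\vee\rangle=1$ and $\langle\beta,d\rangle\ge2$. Suppose also that $\langle\gamma,d\rangle\le1$ whenever $\gamma$ and $\beta-\gamma$ are both positive roots. Then $R$ is swept by lines.*

*Proof.* Let $K=\mathbb C(R)$, and let $f:\mathbb P^1_K\to G/B$ be the generic map. Pulling back $G\to G/B$ gives a $B$-torsor on $\mathbb P^1_K$. For a positive root $\gamma$, the line bundle associated with the root space $\mathfrak g_\gamma$ has degree $-\langle\gamma,d\rangle$.

*Reduction of the structure group.* The torsor is trivial on the two standard affine charts. Write its transition function as an element of $T(K[z^{\pm1}])$ times a product of elements of the root subgroups $U_\gamma(K[z^{\pm1}])$. If $\langle\gamma,d\rangle\le1$, then $H^1(\mathcal O(-\langle\gamma,d\rangle))=0$. So the $U_\gamma$-factor can be removed by changing the two trivializations by elements of $U_\gamma$. Among the other factors, this alters only those of greater height.

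Proceeding by height, we reduce the structure group to the subgroup $H$ generated by $T$ and the $U_\gamma$ with $\gamma>0$ and $\langle\gamma,d\rangle\ge2$.

*An $H$-stable curve.* Let $G_\beta=\langle U_\beta,U_{-\beta}\rangle$ and $C=G_\beta B/B\cong\mathbb P^1$. This curve has degree $\beta^\vee$, and it is stable under $T$ and $U_\beta$.

Let $\gamma\ne\beta$ be a positive root with $\langle\gamma,d\rangle\ge2$. Since $\beta$ is long, the $\beta$-string through $\gamma$ has at most two elements. By hypothesis, $\gamma-\beta$ is not a negative root. So the string consists of positive roots, and $x^{-1}U_\gamma x\subseteq B$ for every $x\in G_\beta$. Thus $U_\gamma$ fixes $C$ pointwise, and $C$ is $H$-stable.

*A pencil of maps.* The bundle with fibre $C$ associated with the $H$-torsor is a ruled surface $\Sigma\to\mathbb P^1_K$. It has a map to $G/B$ that sends each fibre isomorphically onto a translate of $C$. The base point of $C$ gives a section $\sigma$ that recovers $f$. The normal bundle of $\sigma$ has degree $\langle\beta,d\rangle\ge2$.

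Choose a section of this normal bundle that vanishes at $0$ and $\infty$ but not at $1$. Since $H^1(\Sigma,\mathcal O)=0$, it lifts to a section $s_1$ of $\mathcal O_\Sigma(\sigma)$. Let $s_0$ be the equation of $\sigma$.

For $t$ in a neighbourhood of $0$, the curve $s_0+ts_1=0$ is a section of $\Sigma$ passing through $\sigma(0)$ and $\sigma(\infty)$. It gives a map $f_t$ of degree $d$ that agrees with $f$ at $0$ and $\infty$. On the fibre over $1$, the sections $s_0,s_1$ form a basis of $H^0(\mathcal O(1))$. Hence $t\mapsto f_t(1)$ parametrizes a translate of $C$, and it has $L_i$-degree one.

We obtain a rational map $R\times\mathbb P^1\dashrightarrow R$. It is dominant because it is the identity at $t=0$. ∎

One degree in type $G_2$ needs a separate argument.

**Lemma 7.** *Let $X=G/B$ be of type $G_2$, with $i=1$ and $d=2\alpha_1^\vee+3\alpha_2^\vee$. Then $R$ is swept by lines.*

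*Proof.* We have $\theta^\vee=\alpha_1^\vee+2\alpha_2^\vee$, $\dim X=6$ and $\ell(s_\theta)=5$. Let $w_0$ be the longest element of the Weyl group, and put $d'=d-\theta^\vee=\alpha_1^\vee+\alpha_2^\vee$. Define two spaces of maps $\mathbb P^1\to X$:

* $R'$ consists of the maps of degree $d'$ with $f(0)\in Bs_\theta B/B$ and $f(\infty)=w_0B$;
* $R_0$ consists of the maps of degree $d$ with $f(0)=B$ and $f(\infty)=w_0B$.

A rational curve of degree $d'$ through $w_0B$ meets the divisor $X_{s_\theta}$ at some other point. By (F1), (F2) and (3), $R'$ is therefore unirational of dimension $3$. Likewise $R_0$ is irreducible of dimension $4$ if it is nonempty.

Fix a nonzero $x\in\mathfrak g_\theta$. For $f\in R'$ and $t\ne0$, put
$$f_t(z)=\exp(tx/z)\,f(z).$$
We claim that $f_t\in R_0$. Let $V_\lambda$ be a fundamental representation and $n=\langle\lambda,\theta^\vee\rangle$, so that $x^{n+1}=0$ on $V_\lambda$. Represent the image of $f$ in $\mathbb P(V_\lambda)$ by a polynomial $\Phi(z)\in V_\lambda[z]$ of degree $\langle\lambda,d'\rangle$ with no zeros.

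The vector $\Phi(0)$ is a $B$-translate of an extremal vector of weight $s_\theta\lambda=\lambda-n\theta$. Since $B$ normalizes $\mathbb Cx$, the vector $x^n\Phi(0)$ is a nonzero highest weight vector. Therefore $z^n\exp(tx/z)\Phi(z)$ is a polynomial with no zeros, of degree $\langle\lambda,d\rangle$. It has the same leading coefficient as $\Phi$, and its value at $0$ is a highest weight vector. This proves the claim.

The resulting morphism $R'\times\mathbb C^*\to R_0$ is injective. Indeed, if $f_t=f'_{t'}$ with $t\ne t'$, then $f'=f_{t-t'}$ would have degree $d$ instead of $d'$. Comparing dimensions, the morphism is dominant.

For $\lambda=\varpi_1$ we have $n=1$, so $f_t(1)$ is represented by $\Phi(1)+tx\Phi(1)$. Since $x\Phi(0)\ne0$ and $R'$ is stable under rescaling $z$, we have $x\Phi(1)\ne0$ for general $f$. As $x$ is nilpotent, $\Phi(1)$ and $x\Phi(1)$ are then independent. So $R_0$ is swept by lines.

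For arbitrary $u,v$ we have $R\supseteq R_0$. Let $\Lambda=\{g\in G:gB\in X_u,\ gw_0B\in X^v\}$. This is a $T$-torsor over the nonempty open set of opposite pairs in $X_u\times X^v$, so it is rational. The image of the translation map $\Lambda\times R_0\to R$ is the nonempty open set where $f(0)$ and $f(\infty)$ are opposite. Hence $R$ is swept by lines. ∎

**Unirationality in Theorem B(a).** By Proposition 3 we may assume that $X=G/B$ and that the numbers $a_j=\langle\alpha_j,d\rangle$ satisfy $a_j\le0$ for $j\ne i$. Since $0<d_i=\sum_jc_{ij}a_j$, we have $a_i\ge1$. If $a_i\ge2$, Proposition 4 applies.

Suppose $a_i=1$. Then $\varpi_i^\vee-d$ is dominant. Because $d_i\notin\mathrm{Ex}(i)$, the root $\alpha_i$ is short. In each doubly laced case we exhibit a long root $\beta$ with $\langle\varpi_i,\beta^\vee\rangle=1$ and $\langle\beta,d\rangle=2$. In the classical types write $d=(x_1,\dots,x_n)\in\mathbb Z^n$ in the standard coordinates.

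* **$B_n$, $i=n$.** Here $x_1\le\dots\le x_n=1$ and $\sum_j x_j=2d_n\ge2$. So $x_{n-1}=1$. Take $\beta=\varepsilon_{n-1}+\varepsilon_n$.
* **$C_n$, $i<n$.** Here $x_1\le\dots\le x_i=x_{i+1}+1$ and $x_{i+1}\le\dots\le x_n\le0$. Since $x_1+\dots+x_i=d_i>0$, we get $x_i=1$. Take $\beta=2\varepsilon_i$.
* **$F_4$, $i=4$.** The inequality $d_4=a_1+2a_2+3a_3+2>0$ forces $a_2=a_3=0$. Take $\beta=\alpha_2+2\alpha_3+2\alpha_4$.
* **$F_4$, $i=3$.** The number $d_3=2a_1+4a_2+6+3a_4$ is positive and different from $2$. This forces $a_2=0$. Take $\beta=\alpha_2+2\alpha_3$.

In each case $\beta$ is the highest root of a subdiagram of type C. It is the only root of that subdiagram in which $\alpha_i$ has coefficient $2$. So if $\gamma$ and $\beta-\gamma$ are positive roots, then $\gamma$ contains $\alpha_i$ at most once, and $\langle\gamma,d\rangle\le1$. Lemma 6 applies.

In type $G_2$ we have $i=1$ and $d_1=2+a_2>0$. If $a_2=-1$, take $\beta=3\alpha_1+\alpha_2$. Then $\beta^\vee=\alpha_1^\vee+\alpha_2^\vee$ and $\langle\beta,d\rangle=2$. The only decomposition of $\beta$ into two positive roots is $\alpha_1+(2\alpha_1+\alpha_2)$, and both summands pair to $1$ with $d$. So Lemma 6 applies. If $a_2=0$, then $d=2\alpha_1^\vee+3\alpha_2^\vee$, and Lemma 7 applies.

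In all these cases $R$ is swept by lines, and Lemma 5 completes the proof. ∎

## 5. Cohomological consequences

**Proof of (2).** By linearity we may take $\sigma=[\mathcal O_{X_u}]$ and $\tau=[\mathcal O_{X^v}]$. Put
$$N=\mathrm{ev}_1^{-1}(X_u)\cap\mathrm{ev}_2^{-1}(X^v)\subseteq\overline M_{0,m+2}(X,d).$$
Then $\mathrm{ev}_1^*\sigma\cdot\mathrm{ev}_2^*\tau=[\mathcal O_N]$ by [BM, §4.1]. If $N$ is empty, both sides of (2) vanish. Otherwise the right side equals $1$, by (F2) and (F3).

Let $\mathcal L_S=\bigotimes_{k\in S}\mathrm{ev}_{k+2}^*L_{i_k}^{-1}$. We claim that $H^*(N,\mathcal L_S)=0$ for every nonempty $S$.

The general divisors indexed by $S$ cut out the closure $N_S\subseteq N$ of $Y^S_\delta$. It is unirational by Sections 3 and 4, and it has rational singularities. By (F3), the restriction $H^*(N,\mathcal O)\to H^*(N_S,\mathcal O)$ is an isomorphism. Since $N$ is Cohen–Macaulay, $\mathcal O_{N_S}$ has a Koszul resolution with terms $\bigoplus_{S'\subseteq S,\,|S'|=r}\mathcal L_{S'}$. The claim follows by induction on $|S|$.

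For a suitable $T$-linearization, $[\mathcal O_{D_i}]=1-[L_i^{-1}]$. The left side of (2) is therefore
$$\sum_S(-1)^{|S|}\chi_T(N,\mathcal L_S)=\chi_T(N,\mathcal O)=1.$$
This completes the proof of Theorem B. ∎

We next identify the general fibre of (1). The set $\mathrm{ev}_3(M_d(X_u))$ is closed, irreducible and $B$-stable, so it is a Schubert variety $X_w$. Since $X_w\cap X^w=\{wP\}$, we have $M_d(X_u,X^w)=M_d(X_u,\{wP\})\ne\varnothing$.

**Lemma 8.** *If $d_i>0$, the target of (1) is $X_w$, and the general fibre is isomorphic to $M_d(X_u,X^w,gD_i)$ with $g$ general. If $d_i=0$, the target is $X_w\cap D_i$, and when this is nonempty the general fibre is isomorphic to $M_d(X_u,X^w)$.*

*Proof.* Suppose $d_i>0$, and let $b\in B$. Translating by $b^{-1}$ and exchanging two marked points identifies the fibre over $bwP$ with $M_d(X_u,X^w,b^{-1}D_i)$. For general $b$, the divisor $b^{-1}D_i$ is a general translate, because $BB^-$ is dense in $G$. This fibre is nonempty by Section 2, so the target is $X_w$.

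Suppose $d_i=0$. A connected curve of degree $d$ that meets $D_i$ lies in $D_i$. So (1) is the restriction of the $B$-equivariant map $M_d(X_u)\to X_w$ over $X_w\cap D_i$. By (F1), a general point of $X_w\cap D_i$ lies in the orbit $BwP/P$. ∎

**Proof of 1 ⇒ 2 ⇒ 3 ⇒ 4 in Theorem A.** The first implication follows from Lemma 8, using Theorem B(a) when $\kappa>0$ and (F2) when $\kappa=0$. The second is immediate. For the third, the target of (1) is a Schubert or Richardson variety. So the source and target are irreducible with rational singularities, by (F2) in degrees $d$ and $0$. Now apply (F3). ∎

## 6. The exceptional degrees

It remains to show that condition 4 of Theorem A fails for every $\kappa\in\mathrm{Ex}(i)$. Throughout this section $X=G/B$.

### 6.1. The canonical class

Identify coweights with weights using the invariant form for which long roots have squared length $2$. Then $q(b)=(b,b)/2$ is a positive integer for every nonzero $b\in Q^\vee$. Dominant coweights become dominant weights, and $\varpi_i^\vee=\varpi_i$ when $\alpha_i$ is long. Moreover, $\sum_{\alpha>0}\langle\alpha,b\rangle\alpha=h^\vee b$, where $h^\vee$ is the dual Coxeter number.

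Let $M'\subseteq\overline M_{0,3}(X,d)$ be the open set of maps with at most one node and no nontrivial automorphism. It is smooth and carries a universal curve $\pi:\mathcal C\to M'$, with sections $\sigma_1,\sigma_2,\sigma_3$ and a map $F:\mathcal C\to X$ [FP].

The complement of $M'$ has codimension at least two. To see this, note that an irreducible three-pointed curve has no automorphisms. A curve with one node has a component with at least three special points. The other component, the *tail*, has nonzero degree and carries at most one marked point. A nontrivial automorphism forces the map on the tail to be ramified at the node, which does not happen generically on any boundary divisor.

For each component $\Delta$ of the boundary of $M'$, let $b=b_\Delta$ be the degree of the tail. Let $\epsilon=\epsilon_\Delta\in\{0,1\}$ be the number of marked points on the tail, and write $k\in\Delta$ if the $k$-th point lies on it.

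Contracting tails exhibits $\mathcal C$ as the blow-up of $M'\times\mathbb P^1$ along disjoint smooth centres of codimension two, one mapping isomorphically onto each $\Delta$. Let $E_\Delta$ be the exceptional divisors and $H$ the pullback of $\mathcal O_{\mathbb P^1}(1)$. Writing Picard groups additively, we have
$$F^*L_\lambda=\pi^*A_\lambda+\langle\lambda,d\rangle H-\sum_\Delta\langle\lambda,b\rangle E_\Delta\tag{5}$$
for classes $A_\lambda\in\operatorname{Pic}M'$ that are additive in $\lambda$. Restricting to $\sigma_k$ gives
$$\mathrm{ev}_k^*L_\lambda=A_\lambda-\sum_{\Delta\ni k}\langle\lambda,b\rangle\Delta.\tag{6}$$

**Proposition 9.** *In $\operatorname{Pic}M'$,*
$$K_{M'}=-A_d-2A_\rho+\sum_\Delta\big(q(b)+\langle\rho,b\rangle-2+\epsilon\big)\Delta.$$

*Proof.* *Step 1: a relation.* The form $q$ is integral on $Q^\vee$, so $q=\sum_r\lambda_r\mu_r$ for some weights $\lambda_r,\mu_r$. It is Weyl invariant, and $CH^2(G/B)$ is torsion free. Borel's presentation therefore gives $\sum_rc_1(L_{\lambda_r})c_1(L_{\mu_r})=0$.

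Pull this relation back using (5) and push it forward by $\pi$. We have $\pi_*(\pi^*A\cdot H)=A$ and $\pi_*(E_\Delta^2)=-\Delta$, and the other products push forward to zero. Since $\sum_r(\langle\lambda_r,d\rangle\mu_r+\langle\mu_r,d\rangle\lambda_r)=d$, we get
$$A_d=\sum_\Delta q(b)\Delta.\tag{7}$$

*Step 2: determinants of cohomology.* For all integers $n$ and $r_\Delta$,
$$\det R\pi_*\Big(\pi^*A+nH-\sum_\Delta r_\Delta E_\Delta\Big)=(n+1)A-\sum_\Delta\frac{r_\Delta(r_\Delta+1)}2\,\Delta.\tag{8}$$
This is clear when all $r_\Delta=0$. The line bundle on the left has degree $r_\Delta$ on the fibres of $E_\Delta\to\Delta$. By the restriction sequence for $E_\Delta$, increasing $r_\Delta$ by one lowers the determinant by $(r_\Delta+1)\Delta$. This proves (8) in general.

The bundle $T_X$ is filtered by the $L_\alpha$ with $\alpha>0$. By (5), (8) and (7),
$$\begin{aligned}\det R\pi_*F^*T_X&=h^\vee A_d+2A_\rho-\sum_\Delta\big(h^\vee q(b)+\langle\rho,b\rangle\big)\Delta\\&=A_d+2A_\rho-\sum_\Delta\big(q(b)+\langle\rho,b\rangle\big)\Delta.\end{aligned}\tag{9}$$

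*Step 3: deformations of the curve.* Put $\mathcal T=R\mathcal Hom\big(\Omega_\pi(\sum_k\sigma_k),\mathcal O_{\mathcal C}\big)$. The deformation sequence for stable maps gives, in K-theory,
$$[T_{M'}]=[R\pi_*F^*T_X]-[R\pi_*\mathcal T].$$

The locus $\mathcal N\subset\mathcal C$ of nodes is smooth of codimension two and maps isomorphically onto the boundary. Dualizing $0\to\Omega_\pi\to\omega_\pi\to\omega_\pi|_{\mathcal N}\to0$ shows that $[\mathcal T]$ equals $[\omega_\pi^{-1}(-\sum_k\sigma_k)]$ minus the class of a line bundle on $\mathcal N$.

We have $\omega_\pi=-2H+\sum_\Delta E_\Delta$ and $\sigma_k=H-\sum_{\Delta\ni k}E_\Delta$. Hence
$$\omega_\pi^{-1}\Big(-\sum_k\sigma_k\Big)=-H-\sum_\Delta(1-\epsilon)E_\Delta.$$
By (8),
$$\det R\pi_*\mathcal T=-\sum_\Delta(1-\epsilon)\Delta-\sum_\Delta\Delta.$$
Subtracting (9) from this gives the stated formula. ∎

### 6.2. Long roots

Let $\alpha_i$ be long and $\kappa\in\mathrm{Ex}(i)$. Choose $d\in Q^\vee$ with $d_i=\kappa$ such that $\nu=\varpi_i-d$ is dominant.

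We may assume that $d$ is effective. Indeed, replace each negative coordinate of $d$ by zero. If $d_j\ge0$, this does not increase $\langle\alpha_j,d\rangle$. If $d_j<0$, the new value of $\langle\alpha_j,d\rangle$ is at most $0$. So $\varpi_i-d$ remains dominant.

By Proposition 9 and (6),
$$K_{M'}+\mathrm{ev}_3^*L_i+\mathrm{ev}_1^*L_{\rho-\nu}+\mathrm{ev}_2^*L_\rho=\sum_\Delta n_\Delta\Delta,\tag{10}$$
where
$$n_\Delta=\begin{cases}q(b)+\langle\rho,b\rangle-2&\text{if the tail has no marked point},\\ q(b)-1+\langle\nu,b\rangle&\text{if }1\in\Delta,\\ q(b)-1&\text{if }2\in\Delta,\\ q(b)-1+\langle\rho-\varpi_i,b\rangle&\text{if }3\in\Delta.\end{cases}$$
Since $b$ is nonzero and effective, every $n_\Delta$ is nonnegative.

Take $X_u$ to be the point $B$, and define $X_w$ as in Section 5. The image of $(\mathrm{ev}_1,\mathrm{ev}_2):\overline M_{0,3}(X,d)\to X^2$ has a dense $G$-orbit through $(B,wB)$. So its general fibre is a translate of
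$$N=M_d(X_u,X^w).$$
By (F2) and (F3), $N$ is normal and Cohen–Macaulay, and $H^*(N,\mathcal O)=\mathbb C$.

Generic smoothness and a dimension count give three further properties. The variety $N\cap M'$ is smooth with trivial normal bundle. It is not contained in the boundary. Its complement in $N$ has codimension at least two.

Both $\mathrm{ev}_1$ and $\mathrm{ev}_2$ are constant on $N$. Hence (10) gives a nonzero section of $\omega_N\otimes\mathrm{ev}_3^*L_i$ over $N\cap M'$. It extends to $N$ because $\omega_N$ is reflexive. By Serre duality,
$$H^{\dim N}(N,\mathrm{ev}_3^*L_i^{-1})\ne0.$$

For general $g$, let $Y_g=N\cap\mathrm{ev}_3^{-1}(gD_i)$. The exact sequence
$$0\to\mathrm{ev}_3^*L_i^{-1}\to\mathcal O_N\to\mathcal O_{Y_g}\to0$$
now shows that $H^*(Y_g,\mathcal O)\ne\mathbb C$. By Lemma 8, $Y_g$ is the general fibre of (1). By generic base change, (1) is not cohomologically trivial.

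### 6.3. The remaining case

Let $G$ be of type $F_4$ and $i=3$. Take $d=\theta^\vee$, so that $d_3=2$, and define $X_u$, $X_w$ and $N$ as in §6.2. Then $\dim M_d(X_u)=\langle2\rho,\theta^\vee\rangle=16$ and $\ell(s_\theta)=15$.

The $T$-stable curve $C$ joining $B$ to $s_\theta B$ has degree $d$, so $X_w\supseteq X_{s_\theta}$. Also $\dim N\ge1$, because the third marked point can move. It follows that $w=s_\theta$, that $N$ is a curve, and that $\mathrm{ev}_3$ maps $N$ onto $C$.

A general translate of $D_3$ meets $C$ in two points. By Lemma 8, the general fibre of (1) is therefore finite with at least two points. So (1) is not cohomologically trivial.

This proves 4 ⇒ 1 and completes the proof of Theorem A. ∎
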